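\documentclass[a4paper,11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\qed}{\hfill$\blacksquare$\medskip}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\begin{document}
\title{Complete Intersection Curves with Prescribed Dual Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By Hartshorne's connectedness theorem, a complete intersection of positive
dimension has a connected dual graph. We prove the converse, in every
characteristic: each finite connected graph is the dual graph of the
intersection of two surfaces in $\PP^3$. More generally, each finite connected
simplicial complex is the nerve of the components of such an intersection. The
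genera can be prescribed too: every connected nodal complex curve is
homeomorphic to the intersection of three hypersurfaces in $\PP^4$. In the last
section we show that a connected curve with smooth rational components is a
set-theoretic complete intersection in the embeddings given by the high powers
of any ample line bundle. The complete intersections are nonreduced. They are
obtained by adding one component at a time, and each step ends with a doubling.
\end{abstract}

\section{Introduction}

The dual graph of a projective curve has the irreducible components as
vertices, two of them being joined when they meet. Hartshorne showed in
\cite{H1} that it is connected when the curve supports a complete intersection,
or just an arithmetically Cohen-Macaulay scheme. Whether every connected curve
in $\PP^3$ supports a complete intersection is a classical question. Three
equations always suffice (cf.\ \cite{Kn}, \cite{EE}), but in characteristic
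zero already the smooth rational quartics are difficult (cf.\ \cite{Q} for
recent results).

Here we deal with the inverse problem for Hartshorne's theorem: which connected
graphs do occur? For arithmetically Cohen-Macaulay curves it was posed and
solved by Benedetti, Bolognese and Varbaro \cite{BBV}. They realize every
connected graph by a union of rational normal curves, in a projective space
whose dimension depends on the graph. Benedetti, Di Marca and Varbaro
\cite{BDV} realize every connected simplicial complex $\Delta$ as the nerve of
a graded ring of depth at least $2$, whose dimension grows with that of
$\Delta$. These rings need not be Gorenstein. For Gorenstein rings and complete
intersections the general results of \cite{BV}, \cite{BBV} and \cite{BDV} are
restrictions: they bound the connectivity of the graph from below, or force the
graph to be regular, under hypotheses on the components. To our knowledge the
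inverse problem has remained open for complete intersections, and even for
arithmetically Gorenstein schemes of arbitrary codimension. A connected graph
which did not occur would have produced a connected space curve which is not
the intersection of two surfaces.

In this paper we show that all connected graphs, and all connected nerves,
occur for two surfaces in $\PP^3$ ({\bf Theorem \ref{nerve}}). Three
hypersurfaces in $\PP^4$ realize the topological type of any connected nodal
curve ({\bf Theorem \ref{top}}). To add a component $C$ to a curve $V(u,v)$, we
first change $u$ and $v$, keeping their zero set, until $u$ vanishes on $C$.
This is done by a Euclidean algorithm along $C$. Homogeneity leaves room for the
quotients precisely because the two curves have a common point. The union then
supports an arithmetically Cohen-Macaulay scheme which has a doubling, in the
sense of Ferrand \cite{F}, defined by two equations. This last step is known:
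we use the formula by which Kimura \cite{Ki} treats squarefree monomial ideals
of height two (see also \cite{Va}, \cite{BT}).

In the last section the curve is given up to isomorphism and has smooth
rational components. We show that its high Veronese embeddings are
set-theoretic complete intersections ({\bf Theorem \ref{ample}}). This applies
to the curves of \cite{BBV}. We do not decide the classical question for an
arbitrary given space curve.

\section{Preliminaries}

The ground field $k$ is algebraically closed. Closed sets carry their reduced
structure, and a \emph{curve} is projective, reduced and of pure dimension one.
We write $V(u_1,\dots,u_m)$ for the zero set of some forms in $\PP^n$, and
$I_W$ for the homogeneous ideal of a closed set $W$. A curve in $\PP^n$ is a
\emph{set-theoretic complete intersection} (s.t.c.i.) if it is the zero set of
$n-1$ forms. The \emph{nerve} of a curve is the simplicial complex whose faces
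are the sets of components having a common point. Its $1$-skeleton is the dual
graph.

For a point $p$, let $A_p$ be the ring generated by the linear forms vanishing
at $p$. A \emph{cone with vertex} $p$ is a closed set defined by forms of
positive degree in $A_p$.

Let $u_1,\dots,u_m$ be forms of positive degree (the zero form is allowed, with
an assigned degree). A \emph{move} is a permutation of them, or a substitution
\[
u_i\ \longmapsto\ u_i^a+\sum_{j\ne i}h_ju_j\qquad (a\ge1)
\]
whose right hand side is homogeneous. Moves do not change
$V(u_1,\dots,u_m)$.

\begin{lemma}\label{replace}
Let $W$ be a closed set and $w$ a form of positive degree, possibly zero. If
$u_i$ and $w$ vanish on $W\cap V(u_j:j\ne i)$, then one move replaces $u_i$ by
a form congruent to a power of $w$ modulo $I_W$.
\end{lemma}
Proof. By the Nullstellensatz, suitable powers $u_i^a$ and $w^N$ of the same
degree lie in $I_W+(u_j:j\ne i)$. So does their difference. \qed

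\begin{lemma}\label{euclid}
Let $W$ be a curve and $p\in W$ a point such that $W\setminus\{p\}$ is a
disjoint union of copies of $\Af^1$. If the forms $u,v$ vanish at $p$, then
after finitely many moves on $(u,v)$ the form $u$ vanishes on $W$.
\end{lemma}
Proof. Fix a component $W'$ of $W$, of degree $d$. Its normalization is
$\PP^1$, with a coordinate $t$ such that $t=\infty$ is the only point over $p$.
Identify the pullback of $\OO(1)$ with $\OO_{\PP^1}(d\cdot\infty)$. A form $h$
of degree $m$ then gives a polynomial $\bar h\in k[t]$ of degree at most $md$,
and at most $md-1$ if $h(p)=0$.

The conductor of the normalization of $W$ defines a subscheme supported in
$\{p\}$, and for $m\gg0$ all sections of $\OO_W(m)$ come from forms. Hence there
is an integer $\kappa>0$ with the following property:
\begin{quote}
$(\ast)$ every $q\in k[t]$ with $\deg q\le md-\kappa$ equals $\bar h$ for a form
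$h$ of degree $m$ which vanishes on the other components of $W$.
\end{quote}

Suppose $\bar u\ne0$ and $\bar v\ne0$. Take $a\ge d\deg v+\kappa$ and divide:
\[
\bar u^{\,a}=q\bar v+r,\qquad \deg r<\deg\bar v .
\]
As $u(p)=0$, we have
\[
\deg q\ \le\ a(d\deg u-1)\ \le\ d(a\deg u-\deg v)-\kappa .
\]
Lift $q$ by $(\ast)$ to a form $h$ of degree $a\deg u-\deg v$. The move
$u\mapsto u^a-hv$ replaces $\bar u$ by $r$, and the new form still vanishes at
$p$. Repeat this, exchanging the roles of $u$ and $v$ each time. The degrees of
the remainders decrease strictly, so we reach $\bar u=0$ or $\bar v=0$. If
$\bar v=0\ne\bar u$, apply $v\mapsto v^a+hu$, with $a\gg0$ and $h$ a lift of $1$
as in $(\ast)$. Now $\bar v=\bar u$, and one more division gives $\bar u=0$.

On the other components of $W$ these moves only raise $u$ and $v$ to powers. If
$u$ vanished on one of them, it still does. So the components can be treated one
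after another. \qed

The next lemma is needed only in $\PP^n$ with $n\ge4$.

\begin{lemma}\label{shorten}
Let $W$ be a cone with vertex $p$, of dimension at most $e$, where $e\ge1$. Let
$u_0,\dots,u_e$ be forms such that $B=W\cap V(u_0,\dots,u_e)$ is finite and
contains $p$. Then, after finitely many moves, $e$ of the forms suffice to cut
out $B$ in $W$.
\end{lemma}
Proof. If $e=1$, then $W$ is the point $p$ or a finite union of lines through
$p$, and {\bf Lemma \ref{euclid}} applies. Let $e\ge2$. We shall make $u_0$
congruent modulo $I_W$ to a form $\varphi\in A_p$ which does not vanish
identically on any $e$-dimensional component of $W$. Induction, applied to
$u_1,\dots,u_e$ on the cone $W\cap V(\varphi)$, then finishes the proof.

For $j\ge1$ replace $u_j$ by $u_j^a+h_ju_0$, where $h_j$ is a general form and
$a$ is so large that $\deg h_j\ge1$. Put $W^\circ=W\setminus V(u_0)$. The
vanishing of the $e$ new forms on a given subscheme of $W^\circ$ of length
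$\ell\le2$ imposes $\ell e$ independent affine linear conditions on
$(h_1,\dots,h_e)$. Consider the following families of subschemes of $W^\circ$.
\begin{itemize}
\item The points which are singular on $W$, or lie on a component of dimension
less than $e$, or lie on a line joining $p$ to another point of $B$. This
family has dimension at most $e-1$.
\item The tangent directions at smooth points, of dimension at most $2e-1$.
\item The pairs of distinct points on a line through $p$, of dimension at most
$e+1\le 2e-1$.
\end{itemize}
For general $h_j$, the subscheme $T$ of $W^\circ$ defined by the new
$u_1,\dots,u_e$ contains no member of these families. Thus $T$ is finite and
reduced, possibly empty. The projection from $p$ is injective on $T$, and the
images of $T$ and $B\setminus\{p\}$ are disjoint. So there is a form $b\in A_p$
of positive degree which vanishes on $B$, but neither at a point of $T$ nor on a
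whole $e$-dimensional component of $W$.

The ideal $J=I_W+(u_1,\dots,u_e)$ has zero set $B\cup T$. A primary
decomposition gives $J=J'\cap I_T$ with $V(J')\subset B$. Fix $N\ge1$ with
$b^N\in J'$. For $c\gg0$ we have $u_0^c\in J'$. Moreover, interpolation at the
projections of the points of $T$ gives a form $\psi\in A_p$ of degree
$c\deg u_0-N\deg b$ with $u_0^c-b^N\psi\in I_T$. We may also require $\psi$ to be
nonzero at one further point of each $e$-dimensional component of $W$. Then
$u_0^c-b^N\psi\in J$, so one move makes $u_0$ congruent to $\varphi=b^N\psi$
modulo $I_W$. \qed

\section{Adding a Component by Doubling}

The following lemma is the homogeneous form of the identity used in \cite{Ki}.

\begin{lemma}\label{double}
Let $u,v,f,g$ be forms of positive degree, with $u$ vanishing on $V(f,g)$. Then
there are two forms $F,G$ such that
\[
V(F,G)=V(u,v)\cup V(f,g).
\]
\end{lemma}
Proof. Taking powers, we may assume that the four forms have the same degree
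$r$. Choose $s\ge2$ with $u^s=af+bg$, where $a,b$ are forms of degree $r(s-1)$.
Put $U=u^s$, $w=v^{2s-2}$ and
\[
F=wf-bU,\qquad G=wg+aU .
\]
These are forms of degree $r(2s-1)$. The ideal $\mathfrak a=(U,wf,wg)$ has zero
set $V(u,v)\cup V(f,g)$. Since $\mathfrak a=(F,G,U)$ and $fG-gF=U^2$, we get
\[
\mathfrak a^2\subset(F,G)\subset\mathfrak a .
\]
So $(F,G)$ and $\mathfrak a$ have the same zero set. \qed

\begin{proposition}\label{add3}
Let $X$ and $C$ be s.t.c.i.\ curves in $\PP^3$. Suppose that there is a point
$p\in X\cap C$ with $C\setminus\{p\}\cong\Af^1$. Then $X\cup C$ is a s.t.c.i.
\end{proposition}
Proof. Write $X=V(u,v)$ and $C=V(f,g)$. By {\bf Lemma \ref{euclid}} we may
assume that $u$ vanishes on $C$. Apply {\bf Lemma \ref{double}}. \qed

Nothing is assumed here about the other points of $X\cap C$. In higher
codimension the new component may also have positive genus.

\begin{proposition}\label{addn}
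Let $n\ge4$. Let $X$ and $C=V(f_1,\dots,f_{n-1})$ be s.t.c.i.\ curves in $\PP^n$
such that $B=X\cap C$ is finite, and let $p\in B$. Suppose that
\begin{enumerate}
\item[(a)] $f_1,\dots,f_{n-2}\in A_p$,
\item[(b)] $X\cap V(f_1,f_2)=B$,
\item[(c)] $C\cap V(w)=B$ for some form $w\in A_p$.
\end{enumerate}
Then $X\cup C$ is a s.t.c.i.
\end{proposition}
Proof. Write $X=V(u_1,\dots,u_{n-1})$ and put
\[
(g_1,\dots,g_{n-2})=(f_3,\dots,f_{n-2},w,f_{n-1}),\qquad
W_j=V(f_1,f_2,g_1,\dots,g_j).
\]
For $n=4$ the first list is $(w,f_3)$. As $W_{n-2}=B$ is finite, we have
$\dim W_j\le n-2-j$. For $j\le n-3$ the set $W_j$ is a cone with vertex $p$.

We claim that, after moves, $u_i$ is congruent to a power of $g_i$ modulo
$I_{W_0}$ for all $i\le n-2$. Suppose this holds for $i\le j$, where
$0\le j\le n-3$. By (b), the $n-1-j$ forms $u_{j+1},\dots,u_{n-1}$ cut out $B$
in $W_j$. By {\bf Lemma \ref{shorten}}, moves among these forms achieve that
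$u_{j+2},\dots,u_{n-1}$ already do so. Then
\[
W_0\cap V(u_i:i\ne j+1)=B,
\]
and {\bf Lemma \ref{replace}} makes $u_{j+1}$ congruent to a power of
$g_{j+1}$. The claim follows by induction.

Now $W_0\cap V(u_1,\dots,u_{n-2})=B$. By {\bf Lemma \ref{replace}}, applied to
the zero form, we may assume that $u_{n-1}$ vanishes on $W_0=V(f_1,f_2)$.
{\bf Lemma \ref{double}} gives forms with
\[
V(F,G)=V(u_{n-1},u_{n-3})\cup W_0 .
\]
Intersect with the zero set of the $n-3$ forms $u_i$, $i\ne n-3,n-1$. The first
term on the right becomes $X$. On $W_0$ these forms are powers of
$f_3,\dots,f_{n-1}$, so the second term becomes $C$. \qed

\section{Intersections of Two Surfaces in $\PP^3$}

The components to be added come from the following construction. For a curve
$\Gamma\subset\PP^{n-1}$, denote by $\widehat\Gamma\subset\PP^n$ the cone over it
with vertex $p=(0:\dots:0:1)$.

\begin{lemma}\label{graph}
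Let $\Gamma\subset\PP^{n-1}$ be an irreducible curve which meets $V(x_0)$ in a
single point $P$. Prescribe values in $k$ at finitely many points of
$\Gamma\setminus\{P\}$. Then there are a regular function $\beta$ on
$\Gamma\setminus\{P\}$ with these values and a form $f$ on $\PP^n$ such that
\[
C=\widehat\Gamma\cap V(f)
\]
is the union of $p$ and the graph $x_n/x_0=\beta$. In particular $C$ is an
irreducible curve, $C\cap V(x_0)=\{p\}$ and
$C\setminus\{p\}\cong\Gamma\setminus\{P\}$.
\end{lemma}
Proof. By interpolation there is a form $b(x_0,\dots,x_{n-1})$, of some degree
$m\ge2$, such that $b(P)\ne0$ and $\beta=b/x_0^m$ has the given values. Take
$f=x_nx_0^{m-1}-b$. Where $x_0\ne0$ this defines the graph. On the line
$\widehat\Gamma\cap V(x_0)$ it vanishes only at $p$. The graph is affine, so $p$
lies in its closure. \qed

\begin{theorem}\label{nerve}
A nonempty finite simplicial complex $\Delta$ is the nerve of a curve
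$V(F,G)\subset\PP^3$ if and only if it is connected. The components can be
chosen to be bijective images of $\PP^1$.
\end{theorem}
Proof. The condition is necessary by \cite{H1}. Let $\Delta$ be connected.
Number its vertices $1,\dots,N$ so that each $i>1$ is adjacent to a smaller one.
We construct distinct irreducible curves $C_1,\dots,C_N$, none of them a line.
At step $i$ we choose $C_i$ and a point $p_\sigma$ for each facet $\sigma$ with
$\min\sigma=i$, so that:
\begin{enumerate}
\item[(i)] $X_i=C_1\cup\dots\cup C_i$ is a s.t.c.i.;
\item[(ii)] the points chosen so far are distinct, and no three are collinear;
\item[(iii)] for $j\le i$, a chosen point $p_\sigma$ lies on $C_j$ exactly when
$j\in\sigma$;
\item[(iv)] different components of $X_i$ meet only in chosen points.
\end{enumerate}
By (iii) and (iv), the nerve of $X_N$ will be $\Delta$.

For $C_1$ take a smooth conic, and choose distinct points $p_\sigma$ on it. Let
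$i>1$, and let $p_0,\dots,p_s$ be the points $p_\sigma$ already chosen for which
$i\in\sigma$. There is at least one. By (ii) we can find coordinates with
\[
p_0=(0:0:0:1),\qquad p_j=(1:t_j:y_j:z_j)\quad(1\le j\le s),
\]
where the $t_j$ are distinct. Choose $g\in k[t]$ with $g(t_j)=y_j$ and
$\deg g>\deg X_{i-1}$. The closure $\Gamma\subset\PP^2$ of the curve $y=g(t)$
meets $V(x_0)$ only in $(0:0:1)$.

No component of $X_{i-1}$ lies on $\widehat\Gamma$. Indeed, not being a line, it
would project onto $\Gamma$, whose degree is too large. So
$X_{i-1}\cap\widehat\Gamma$ is finite. In {\bf Lemma \ref{graph}} prescribe the
value $z_j$ at $t=t_j$. At the finitely many other affine points of $\Gamma$ which
lie under a point of $X_{i-1}$, prescribe values which keep the graph off
$X_{i-1}$. We obtain a s.t.c.i.\ curve $C_i$, not a line, with
\[
C_i\cap X_{i-1}=\{p_0,\dots,p_s\},\qquad C_i\setminus\{p_0\}\cong\Af^1 .
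\]
Now (i) follows from {\bf Proposition \ref{add3}}, and (iv) is clear. All the
earlier points lie on $X_{i-1}$, so (iii) holds for them. Finally choose the new
points $p_\sigma$ one by one on $C_i\setminus X_{i-1}$, avoiding the lines through
two previous points. \qed

\begin{corollary}
Let $n\ge3$. Every finite connected simple graph is the dual graph of a complete
intersection of two hypersurfaces in $\PP^n$, where two components are joined
when they meet in codimension one.
\end{corollary}
Proof. View the graph as a simplicial complex, apply
{\bf Theorem \ref{nerve}}, and read $F$ and $G$ as forms on $\PP^n$. The cones
over two of the curves meet in codimension one exactly when the curves meet.
\qed

\section{Curves of Given Topological Type in $\PP^4$}

In this section $k=\mathbb C$ and homeomorphisms refer to the classical
topology. We need the trisecant lemma for reducible curves. The argument is the
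usual one (cf.\ \cite{H2}, IV.3).

\begin{lemma}\label{trisecant}
Let $X\subset\PP^4$ be a curve with no component contained in a plane, and let
$X',X''$ be components of it, possibly equal. For general
$(p,q)\in X'\times X''$ the line $pq$ contains no third point of $X$.
\end{lemma}
Proof. Otherwise there is an irreducible two-dimensional family of collinear
triples $(p,q,r)$ of distinct points of $X$ which dominates $X'\times X''$. The
point $r$ is not constant, because $X'$ is not a line. For general $r$ in the
family, the projection from $r$ maps $X'$ and $X''$ onto the same curve, and for
all but finitely many triples with this $r$ the points $p,q$ go to a smooth
point of it. Hence the tangent lines at general $p$ and $q$ are coplanar. Fix
$q$. The projection from its tangent line has zero differential on $X'$, so it
is constant. Then $X'$ lies in a plane, a contradiction. \qed

\begin{theorem}\label{top}
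Every connected nodal complex curve $D$ is homeomorphic to a curve
$V(F_1,F_2,F_3)\subset\PP^4$.
\end{theorem}
Proof. As a topological space, a curve is obtained from its normalization by
identifying the points over each singular point. Its homeomorphism type is
therefore determined by the genera and the pattern of these identifications.
Unibranch singularities play no role.

Order the components $D_1,\dots,D_N$ so that the partial unions are connected.
We construct s.t.c.i.\ curves $X_i\subset\PP^4$, with no component in a plane,
which have the same genera and pattern as $D_1\cup\dots\cup D_i$. Let $D_i$ have
geometric genus $g$ and $\delta$ nodes of its own. For $i>1$ let it meet the
previous components in $s+1$ points. For $i=1$ put $s=0$ and $X_0=\emptyset$.

\medskip
\noindent{\em Step 1. A plane model.}
Let $\Gamma_1\subset\Af^2$ be the curve
\[
y^2=f(x)\,h(x)^2,
\]
where $f$ and $h$ are coprime and without multiple roots, $\deg f=2g+1$ and
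$\deg h=\delta$. It has geometric genus $g$, exactly $\delta$ nodes as
singularities, and one place at infinity. Let $\varphi(x)$ be the monic
polynomial whose roots are $\lfloor s/2\rfloor$ distinct points where $fh\ne0$,
together with one root of $f$ if $s$ is odd. Then $\varphi$ vanishes on
$\Gamma_1$ at exactly $s$ points $b_1,\dots,b_s$, all of them smooth.

\medskip
\noindent{\em Step 2. The points of attachment.}
For $i>1$ choose general points $p_0,\dots,p_s$ on the components of $X_{i-1}$
prescribed by $D$. By {\bf Lemma \ref{trisecant}}, each line $p_0p_j$ meets
$X_{i-1}$ only in $p_0$ and $p_j$. For $i=1$ let $p_0$ be any point.

Take $p_0=(0:0:0:0:1)$. Let $Z\subset\PP^3$ be the closure of the projection of
$X_{i-1}$ from $p_0$, and let $q_1,\dots,q_s$ be the projections of
$p_1,\dots,p_s$. They are distinct. Choose $x_0,\dots,x_3$ so that
$(0:0:0:1)\notin Z$, and so that the projection from this point sends the $q_j$
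to distinct points $\bar q_j$ of $\Af^2=\PP^2\setminus V(x_0)$. This projection is
finite on $Z$. Call its image $\bar Z$.

The polynomial automorphisms of $\Af^2$ act transitively on the tuples of
distinct points of any given length. Indeed, after linear changes, two shears
$(x,y+r(x))$ and $(x+r'(y),y)$ suffice. Choose an automorphism $\alpha$ which sends
$b_j$ to $\bar q_j$ and three further points of $\Gamma_1$ to noncollinear points
outside $\bar Z$. The closure $\Gamma\subset\PP^2$ of $\alpha(\Gamma_1)$ is not a
line, meets $\bar Z$ in a finite set, and has a single point at infinity.

\medskip
\noindent{\em Step 3. The new component.}
The set $Z\cap\widehat\Gamma$ is finite and does not contain the vertex. As in
the proof of {\bf Theorem \ref{nerve}}, {\bf Lemma \ref{graph}} gives a curve
\[
\Gamma'=V(f_1,f_2)\subset\PP^3,\qquad \Gamma'\cap Z=\{q_1,\dots,q_s\}.
\]
Applying the same lemma to $\Gamma'$, we obtain a curve
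$C=V(f_1,f_2,f_3)\subset\PP^4$ through $p_0,\dots,p_s$. By prescribing the values
at four more points, we ensure that $x_0,x_1,x_2,x_4$ are linearly independent
on $C$. So $C$ does not lie in a plane. We have
$C\setminus\{p_0\}\cong\Gamma_1$, with $p_j$ corresponding to $b_j$, and $C$ is
unibranch at $p_0$. For $i=1$ take $X_1=C$.

Let $i>1$. In $\PP^4$ the set $V(f_1,f_2)$ is the cone over $\Gamma'$ with vertex
$p_0$. By Step 2 it meets $X_{i-1}$ exactly in $B=\{p_0,\dots,p_s\}$. Let
$w(x_0,x_1,x_2)$ be $x_0$ times the homogenization of $\varphi\circ\alpha^{-1}$.
Then $w\in A_{p_0}$ and $C\cap V(w)=B$. By {\bf Proposition \ref{addn}}, the curve
$X_i=X_{i-1}\cup C$ is a s.t.c.i. It has the required genera and
identifications. \qed

\begin{remark}
The proof realizes the genera by rational, elliptic and hyperelliptic curves. It
does not allow one to prescribe their moduli. Also, in Theorems \ref{nerve} and
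\ref{top} a component is in general singular at one of the points where it is
attached.
\end{remark}

\section{Curves with Smooth Rational Components}

The characteristic is again arbitrary. When the components are smooth and
rational, the whole isomorphism type can be kept, at the price of a larger
ambient space.

\begin{theorem}\label{ample}
Let $X$ be a connected curve whose components are all isomorphic to $\PP^1$, and
let $\mathcal A$ be an ample line bundle on $X$. For all $e\gg0$, the image of $X$
under the embedding given by $H^0(X,\mathcal A^e)$ is a s.t.c.i.
\end{theorem}
Proof. We recall first that the rational normal curve
$\{(1:t:\dots:t^d)\}\subset\PP^d$ is a s.t.c.i.\ (cf.\ \cite{Ve}). It is the zero
set of
\[
w_j=\sum_{\ell=0}^{j}(-1)^\ell\binom{j}{\ell}x_\ell\,x_j^{\ell}\,x_{j+1}^{j-\ell},
\qquad 1\le j\le d-1 .
\]
This follows by induction on $j$. If $(x_0,\dots,x_j)=c\,(1,t,\dots,t^j)$, then
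$w_j=c\,(x_{j+1}-tx_j)^j$. If $x_0=\dots=x_{j-1}=0$, then $w_j=\pm x_j^{j+1}$.
Note that only $w_{d-1}$ involves $x_d$.

We may now assume that $X$ is reducible. For $e\gg0$ the bundle $\mathcal A^e$
embeds $X$ in some $\PP^n$. By Serre's theorems, for each component $C$ the
restriction $H^0(X,\mathcal A^e)\to H^0(C,\mathcal A^e)$ is onto, and
$\mathcal I_{C/X}\otimes\mathcal A^e$ is globally generated, with at least two
independent sections. Thus $C$ is a rational normal curve of some degree $d\ge2$
in its span $\Lambda$, and
\[
\Lambda\cap X=C,\qquad n-d\ge2 .
\]
In particular $n\ge4$ and each component is a s.t.c.i.

Add the components in an order which keeps the union connected. Let $C$ be the
next one, and let $X'$ be the union of the previous ones, a s.t.c.i.\ by
induction. Put $B=X'\cap C$ and pick $p\in B$. Choose coordinates
$x_0,\dots,x_d,y_1,\dots,y_{n-d}$ such that $\Lambda=V(y_1,\dots,y_{n-d})$, the
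curve $C$ is parametrized as above, and $p$ corresponds to $t=\infty$. Then
\[
C=V(y_1,\dots,y_{n-d},w_1,\dots,w_{d-1}),
\]
and all these forms but the last lie in $A_p$.

The projection of $X'\setminus\Lambda$ from $\Lambda$ has dimension at most one.
After a general linear change of the $y$'s, we therefore have
$X'\cap V(y_1,y_2)=X'\cap\Lambda=B$. Finally, if $t_1,\dots,t_s$ are the
parameters of the points of $B\setminus\{p\}$, the form
\[
w=x_0\prod_{j=1}^{s}(x_1-t_jx_0)\in A_p
\]
cuts out $B$ on $C$. By {\bf Proposition \ref{addn}}, $X'\cup C$ is a s.t.c.i.
\qed

\begin{corollary}
Every finite connected simple graph is the dual graph of a complete intersection
curve whose support is nodal and has rational normal curves as components.
\end{corollary}
Proof. Glue copies of $\PP^1$ transversally according to the graph, and apply
{\bf Theorem \ref{ample}}. \qed

\begin{remark}
Nilpotents cannot be avoided here. On a nodal curve with smooth rational
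components, the dualizing sheaf has degree $\nu-2$ on a component with $\nu$
nodes. On a reduced complete intersection this sheaf is $\OO(m)$ for some $m$, so
all these degrees have the same sign. This excludes, for instance, every tree
with at least three vertices.
\end{remark}

\end{document}
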